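\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\kk{\Bbbk}
\newcommand\gl{\mathrm{gl}}
\newcommand\cX{\mathcal{X}}
\newcommand\cF{\mathcal{F}}
\newcommand\1{\mathbf{1}}

\begin{document}

\title{Positive margins and series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the quadratic moves given by the conditional independence
statements of a graph connect the contingency tables with prescribed
clique marginals. Kahle, Rauh, and Sullivant treated binary cycles and
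the graphs $K_{2,N-2}$ with two binary hubs. We prove that every binary
graph without a $K_4$ minor has the interior point property and a
radical global Markov ideal, and we characterize the positive margins
property in this class by forbidden induced subgraphs. The connectivity
results allow any number of states at nodes of degree two, as long as
every cycle contains a binary node.

We also decide both properties for all complete multipartite graphs with
arbitrary node sizes, and for all graphs whose nodes have at least six
states. Finally, we answer a question of Kahle, Rauh, and Sullivant by
showing that a Markov basis of degree four does not imply the interior
point property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a graph whose node $i$ carries a variable with $d_i$ states.
An exact test for the graphical model of $G$ compares a contingency
table with the other tables in its \emph{fiber}, that is, with those
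that have the same marginals on all cliques. The fiber is usually
explored by a random walk~\cite{DS}. A Markov basis connects every
fiber, but it can be very complicated~\cite{ADP}. The conditional
independence statements of $G$ supply quadratic moves that are easy to
generate, and these connect every fiber exactly when $G$ is
chordal~\cite{Dobra,GMS}. For other models one looks for conditions on
the marginals under which simple moves suffice~\cite{BB,CDY,RY}.

Kahle, Rauh, and Sullivant~\cite{KRS} studied two such conditions. The
\emph{positive margins property} says that the quadratic moves connect
all fibers with strictly positive marginals. The weaker \emph{interior
point property} asks this only for marginals in the relative interior of
the marginal cone. Their main theorems concern two families: binary
cycles have the first property, the graphs $K_{2,N-2}$ with two binary
hubs have the second, and both families have radical global Markov
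ideals. The proofs start from a Markov basis and compute a primary
decomposition, and the authors ask for arguments that need no Markov
basis. Markov bases are known for larger classes of
graphs~\cite{KNP,EKS,RS}. However, we know of no further infinite family
of non-chordal models with either property, apart from those obtained
from these two by coning, gluing along cliques, and regrouping
variables.

In this paper we extend both theorems to all graphs without a $K_4$
minor, with binary nodes of degree at least three and a binary node on
each cycle (Theorem~\ref{thm:main}). All these models have the interior
point property, and we determine which of them have the positive margins
property. Their global Markov ideals are radical whenever no two
non-binary nodes are adjacent. None of the three hypotheses can be
dropped from the first statement. The proofs use neither Markov bases
nor computer calculations, and they run in the opposite direction to
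those of~\cite{KRS}: we find the connected components of the fibers
first and read off a prime decomposition.

Section~\ref{sec:swaps} collects the tools. Section~\ref{sec:results}
states the results and constructs the counterexamples. It contains the
classification for complete multipartite graphs
(Theorem~\ref{thm:multi}) and for nodes with many states
(Theorem~\ref{thm:large}), as well as the answer
to~\cite[Question~4.14]{KRS} (Theorem~\ref{thm:quartic}). Cycles are
treated in Section~\ref{sec:cycles} and general series-parallel graphs
in Section~\ref{sec:sp}.

Two problems are solved only in part. Cycles without a binary node are
not completely classified (Question~\ref{q:cycles}). The conjecture that
both properties are monotone in $d$~\cite[Conjecture~4.15]{KRS} is
proved when the smaller model has a radical ideal or is covered by our
classifications, but not in general.

\section{Tables, swaps, and binomial ideals}
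\label{sec:swaps}

Let $G=(V,E)$ be a simple graph and let $d_i\ge2$ for $i\in V$. Node $i$
is \emph{binary} if $d_i=2$. The elements of $\cX=\prod_{i\in V}[d_i]$
are called \emph{rows}. A \emph{table} is a vector $u\in\NN^{\cX}$,
viewed as a multiset of rows, and a \emph{real table} is a vector in
$\RR_{\ge0}^{\cX}$. We write $u_W$ for the marginal on $W\subseteq V$.
The \emph{(real) fiber} of $u$ consists of the (real) tables with the
same marginals as $u$ on all cliques. The table $u$ has \emph{positive
margins} if these marginals are strictly positive. It is \emph{interior}
if its real fiber contains a strictly positive table. Equivalently, its
marginals lie in the relative interior of the marginal cone.

Let $x,y$ be rows, let $D=\{i:x_i\ne y_i\}$, and let $K$ be a union of
components of $G[D]$. A \emph{swap} exchanges the entries of $x$ and $y$
on $K$. Using $D\setminus K$ instead of $K$ gives the same move. Swaps
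are exactly the quadratic moves of the global Markov statements of $G$,
and their binomials generate the \emph{global Markov ideal}
$I_{\gl(G)}\subseteq\kk[p_x:x\in\cX]$, where $\kk$ is any field. We
write $u\sim v$ if $u$ and $v$ are connected by swaps. This holds if and
only if $p^u-p^v\in I_{\gl(G)}$~\cite{DES}. The toric ideal $I_G$ is
spanned by all $p^u-p^v$ with $u,v$ in a common fiber.

\begin{defn}[\cite{KRS}]
The pair $(G,d)$ has the \emph{positive margins property} if swaps
connect the fiber of every table with positive margins. It has the
\emph{interior point property} if they connect the fiber of every
interior table.
\end{defn}

A swap of $G$ induces a possibly trivial swap of each induced subgraph,
and it remains a swap when edges are deleted. Moreover,
\begin{equation}\label{eq:split}
\text{a swap changes $u_W$ if and only if $K$ and $D\setminus K$ both meet $W$.}
\end{equation}
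For a pair $e$ of binary nodes put $t_e(u)=u_e(1,1)$. On a real fiber
$t_e$ determines $u_e$, and a swap changes $t_e$ by at most one.

The following gluing technique comes from~\cite{KNP} and~\cite{EKS}. We
include the proof because we must check that all moves are swaps.

\begin{lemma}\label{lem:glue}
Let $V=V_1\cup V_2$ and $C=V_1\cap V_2$, and suppose that every edge
lies in $V_1$ or in $V_2$.
\begin{enumerate}
\item[(a)] Two (real) tables on $V_1$ and $V_2$ that agree on $C$ are
marginals of a (real) table on $V$. Tables with the same $V_1$- and
$V_2$-marginals are connected by swaps that preserve these marginals.
\item[(b)] Take sequences of swaps of $G[V_1]$ and $G[V_2]$, starting at
$u_{V_1}$ and $u_{V_2}$, that make the same successive changes to the
$C$-marginal. Then some sequence of swaps of $G$, starting at $u$,
projects to both of them, up to steps that change nothing.
\end{enumerate}
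\end{lemma}
\begin{proof}
For each state of $C$, part (a) is the familiar statement about two-way
tables with given row and column sums.

For (b), consider first a swap of $G[V_1]$ that preserves $u_C$. By
\eqref{eq:split} we may assume $K\cap C=\emptyset$. Then it extends to a
swap of $G$ that preserves $u_{V_2}$. The same holds for $V_2$. Next
consider two swaps, on sets $K_1$ and $K_2$, that change $u_C$ by the
same nonzero vector. Its negative part shows that the two pairs of rows
match on $C$, so they glue to rows $x,y$. Its positive part shows that
$K_1\cap C=K_2\cap C$, after complementing $K_2$ if necessary. By (a) we
can move to a table that contains $x$ and $y$. There we swap on
$K_1\cup K_2$.
\end{proof}

If $C$ is a clique, it follows that two tables in a fiber are connected
if and only if their marginals on $V_1$ and on $V_2$ are. In particular,
all fibers of a chordal graph are connected.

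\begin{prop}\label{prop:mono}
Let $H$ be an induced subgraph of $G$, and let $d'_i\le d_i$ for all
nodes $i$ of $H$. Suppose that $(G,d)$ has the positive margins
(interior point) property. Let $u,v$ lie in a common fiber of $(H,d')$
and have positive margins (be interior). Then $ku\sim kv$ for all large
$k$, and $p^u-p^v\in\sqrt{I_{\gl(H)}}$.
\end{prop}
\begin{proof}
Choose surjections $[d_i]\to[d_i']$. They define a map $\pi$ from rows
of $G$ to rows of $H$, which takes swaps to swaps. Let $M$ be a common
multiple of the numbers $|\pi^{-1}(x)|$. Let $\lambda(u)$ be the table
that spreads $Mu(x)$ evenly over $\pi^{-1}(x)$, and let $\sigma(u)$ be
the image of $u$ under a coordinatewise section of $\pi$. For $k=qM+r$
with $q\ge1$ and $r\ge0$, the table $q\lambda(u)+r\sigma(u)$ projects to
$ku$. Its clique marginals are linear functions of those of $u$, and it
has positive margins (is interior) because $\lambda(u)$ does. So it is
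connected to $q\lambda(v)+r\sigma(v)$, and $ku\sim kv$. At every zero of
$I_{\gl(H)}$ over $\overline\kk$ we thus have $(p^u)^k=(p^v)^k$ for two
consecutive $k$, and hence $p^u=p^v$.
\end{proof}

Say that one of the two properties \emph{fails stably} for $(H,d')$ if
there are $u,v$ as in the proposition with $ku\not\sim kv$ for all
$k\ge1$. It then fails for every $(G,d)$ as in the proposition.

Call $S\subsetneq\cX$ \emph{rigid} if any two distinct rows of $S$
differ on a connected set of nodes. Let $\1_S$ be the indicator table of
$S$.

\begin{lemma}\label{lem:rigid}
If $S$ is rigid and $\1_S$ is interior, then the interior point property
fails stably.
\end{lemma}
\begin{proof}
Some multiple $u$ of $\1_S$ has a strictly positive table $v$ in its
fiber, and no nontrivial swap applies to $ku$.
\end{proof}

\section{Graphical models with and without the two properties}
\label{sec:results}

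\begin{defn}
The pair $(G,d)$ is \emph{tame} if $G$ has no $K_4$ minor, every node of
degree at least three is binary, and every cycle contains a binary node.
A \emph{hole} is an induced cycle of length at least four. A
\emph{ringed triangle} is obtained from a triangle by replacing each of
one, two, or three of its edges with two paths of length at least two
between the same ends.
\end{defn}

The smallest ringed triangle is $K_{2,3}$. Every binary graph without a
$K_4$ minor is tame, and so are both families of~\cite[Theorems~4.5
and~4.6]{KRS}. The following theorem is proved in Section~\ref{sec:sp}.

\begin{thm}\label{thm:main}
Let $(G,d)$ be tame.
\begin{enumerate}
\item[(a)] $(G,d)$ has the interior point property.
\item[(b)] $(G,d)$ has the positive margins property if and only if $G$
has no induced ringed triangle and no hole contains two adjacent nodes
with at least four states each.
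\item[(c)] If no two non-binary nodes are adjacent, then $I_{\gl(G)}$ is
radical over every field.
\end{enumerate}
\end{thm}

The next lemma shows that none of the three conditions in the definition
of tameness can be omitted in (a).

\begin{lemma}\label{lem:noint}
The interior point property fails stably for the following models:
\begin{enumerate}
\item[(i)] the binary graphs $K_{3,3}$ and $K_{2,2,2}$;
\item[(ii)] $K_{2,3}$, if one node of degree three has three states and
all other nodes are binary;
\item[(iii)] $C_4$ with $d=(3,3,3,3)$;
\item[(iv)] $C_N$ with $d=(3,6,6,3,\dots,3)$, for every $N\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we apply Lemma~\ref{lem:rigid}.

(i) For $K_{3,3}$ let $S$ consist of the rows
\[
(x_1,x_2,x_3\mid x_1+x_2,\ x_1+x_3,\ x_1+x_2+x_3),\qquad x\in\FF_2^3.
\]
Each side determines the other, so $S$ is rigid. All edge marginals are
uniform, so $\1_S$ is interior.

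For $K_{2,2,2}$ let $S\subset\FF_2^6$ be the kernel of the matrix with
columns $(\alpha,\beta\mid\beta,\gamma\mid\gamma,\alpha)$, where
$\alpha,\beta,\gamma$ are the nonzero vectors of $\FF_2^2$. The only
disconnected sets of nodes are the three parts. None of them is the
support of a vector in $S$, so $S$ is rigid. The three columns outside
any triangle span $\FF_2^2$, so all triangle marginals are uniform.

(ii) Let $S$ consist of the six rows $(a,b\mid x_1,x_2,x_3)$, where
$a\in\FF_2$, $b\in[3]$, and $x_k=a$ if and only if $k\ne b$. Distinct
rows differ on both sides, so $S$ is rigid. A strictly positive table
with proportional marginals is the distribution in which $a,b$ are
uniform and independent, and each $x_k$ independently equals $a$ with
probability $2/3$.

(iii) This is~\cite[Example~4.11]{KRS}. Take the rows $(i,j,i+j,i-j)$
over $\FF_3$. Any two coordinates determine the row and have a uniform
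marginal.

(iv) Let the states of nodes $2$ and $3$ be the ordered pairs $st$ of
distinct elements of $[3]$. Put
\[
\Lambda(st,st)=\{s,t\},\qquad
\Lambda(st,s't')=[3]\setminus\{t,s'\}\quad\text{if }st\ne s't'.
\]
Let $S$ consist of the rows
\[
(c,y,z,c,\dots,c)\ \text{ with }c\in\Lambda(y,z),\qquad
(s,st,st,t,\dots,t,s,\dots,s),
\]
where in the second kind $x_4=t$ and the final run of $s$ may be empty.

For rigidity we check that any two rows agree on an arc of the cycle,
possibly empty. This is clear for two rows of the first kind, and for
two rows of the second kind with the same pair $st$. Two rows of the
second kind with different pairs differ at nodes $2$ and $3$. On the
path $4,\dots,N,1$ they agree on at most one of the three segments cut
out by their two points of change. Finally, compare a row of each kind.
If $c\notin\{s,t\}$, they agree at most at nodes $2$ and $3$. If $c=s$,
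then agreement at node $3$ forces agreement at node $2$, because
$s\in\Lambda(y,st)$ only for $y=st$. If $c=t$, then agreement at node
$2$ forces agreement at node $3$. In each case the rows agree on an arc.

To see that $\1_S$ is interior, let
\[
f(x)=\alpha(x_1,x_2)+\beta(x_2,x_3)+\gamma(x_3,x_4)+\pi(x_4,\dots,x_N,x_1)
\]
be a nonnegative sum of edge functions that vanishes on $S$. We must
show $f=0$. Put $A_y(c)=\alpha(c,y)$ and
$B_z(c)=\gamma(z,c)+\pi(c,\dots,c)$. Then
\[
g_{y,z}(c):=f(c,y,z,c,\dots,c)=A_y(c)+\beta(y,z)+B_z(c)
\]
is nonnegative and vanishes on $\Lambda(y,z)$.

Let $\{r,s,t\}=[3]$. The function
$g_{st,st}+g_{ts,ts}-g_{st,ts}-g_{ts,st}$ is constant. Its first two
terms vanish at $s$ and $t$, and its last two vanish at $r$. Hence the
constant is zero, and all four terms vanish identically. So there is a
function $a_r$ on $[3]$ with $A_y\equiv a_r\equiv-B_z$ modulo constants
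for $y,z\in\{st,ts\}$. Since $\Lambda(st,tr)=\{r,s\}$, the function
$a_r-a_s$ attains its minimum at $r$ and $s$. By symmetry so does
$a_s-a_r$, and therefore $a_r-a_s$ is constant. Thus every $g_{y,z}$ is
constant, and hence zero.

It follows that
\[
f(x)=a_1(x_1)-a_1(x_4)+\pi(x_4,\dots,x_N,x_1)-\pi(x_4,\dots,x_4).
\]
This is a sum of edge functions on the path $4,\dots,N,1$ that vanishes
on all words with at most one change. An arbitrary word $c_0\cdots c_k$
has the same edge marginals as the formal combination
\[
\sum_{i=1}^{k}c_{i-1}^{\,i}\,c_i^{\,k+1-i}-\sum_{i=1}^{k-1}c_i^{\,k+1}
\]
of such words, where exponents denote repetition. Hence $f=0$.
\end{proof}

\begin{lemma}\label{lem:nopos}
The positive margins property fails stably for the following models,
where $N\ge4$:
\begin{enumerate}
\item[(i)] every binary ringed triangle;
\item[(ii)] $C_N$ with $d=(2,4,4,2,\dots,2)$;
\item[(iii)] $C_N$ with $d=(3,5,3,\dots,3)$.
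\end{enumerate}
\end{lemma}
\begin{proof}
In each case $S$ is the zero set of a nonnegative sum $f$ of edge
functions, and $u=\1_S$. All tables in the fiber of $ku$ are then
supported on $S$. Positivity of the margins is immediate from the
description of $S$. We give a linear invariant of swaps within $S$, and
a table $v$ in the fiber of $u$ on which it takes a different value.

(i) Let $a,b,c$ be the corners. For a replaced edge $ab$, let $n_1(x)$
count the changes of $x$ along the first path. Let $n_2(x)$ count the
changes along the second path after $x_b$ is flipped. Then $n_1+n_2$ is
odd. Let $f$ be the sum of $n_1+n_2-1$ over the replaced edges. Every
state of $(a,b,c)$ extends to a row of $S$, and the change on a path can
be placed on any of its edges.

On $S$ the function $n_1$ is the indicator of $x_a\ne x_b$. So all three
pair marginals of $\{a,b,c\}$ are constant on the fiber. By
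\eqref{eq:split}, swaps preserve the marginal on $\{a,b,c\}$. To get
$v$, add $(-1)^{x_a+x_b+x_c}$ to this marginal of $u$, and glue the
marginals of $u$ on the holes back on by Lemma~\ref{lem:glue}(a).

(ii) Number the nodes $0,\dots,m$. Give nodes $1,2$ the states
$-,\alpha,\beta,+$ and nodes $3,\dots,m$ the states $-,+$. Put
$\varphi(\pm)=\pm1$ and $\varphi(\alpha)=\varphi(\beta)=0$, and let
\[
f(x)=\sum_{i=1}^{m-1}|\varphi(x_{i+1})-\varphi(x_i)|
+(-1)^{x_0}\bigl(\varphi(x_m)-\varphi(x_1)\bigr).
\]
A row lies in $S$ if $\varphi(x_1),\dots,\varphi(x_m)$ is nondecreasing
and $x_0=1$, or nonincreasing and $x_0=2$.

A swap can change the marginal on $\{0,1,2\}$ only if its rows differ at
node $0$, agree at node $1$, and agree at some node $i\ge3$. This is
impossible if $x_1\in\{\alpha,\beta\}$, since then one row ends in
$+\cdots+$ and the other in $-\cdots-$. So $u_{\{0,1,2\}}(1,\alpha,\alpha)$
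is invariant. To get $v$, interchange $\alpha$ and $\beta$ at node $2$
in the four rows of $S$ that begin with $1\alpha\alpha$, $1\beta\beta$,
$2\alpha\beta$, and $2\beta\alpha$.

(iii) Give node $2$ the states $\ZZ/3\cup\{\alpha,\beta\}$ and the other
nodes the states $\ZZ/3$. Let $\delta$ be the discrete metric on
$\ZZ/3$, and put $\alpha$ and $\beta$ at distance $1/2$ from every
element of $\ZZ/3$. Let
$f(x)=\sum_{i<N}\delta(x_i,x_{i+1})-\delta(x_1,x_N)$. Then $S$ consists
of the words $a\cdots ab\cdots b$ over $\ZZ/3$ and the words
$a\,y\,b\cdots b$ with $y\in\{\alpha,\beta\}$ and $a\ne b$.

A row of $S$ through $\alpha$ is determined by $x_1$ and $x_3$. Two such
rows differ on a connected set. A swap with a row not through $\alpha$
keeps $(x_1,\alpha,x_3)$ together. So the multiset of rows through
$\alpha$ is invariant. To get $v$, interchange $\alpha$ and $\beta$ in
the six rows $(a,\alpha,a+1,\dots,a+1)$ and $(a,\beta,a-1,\dots,a-1)$.
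\end{proof}

We can now remove all restrictions on the sizes of the parts and of the
nodes from~\cite[Theorem~4.6]{KRS}, as far as connectivity is concerned.
A complete multipartite graph with at most one part of size at least two
is chordal, so we exclude this case.

\begin{thm}\label{thm:multi}
Let $G$ be complete multipartite with $r\ge2$ parts of size at least
two, and let $d$ be arbitrary. If $r\ge3$, then $(G,d)$ has neither
property. If $r=2$, call these two parts $A$ and $A'$.
\begin{enumerate}
\item[(a)] The interior point property holds if and only if $A$ or $A'$
consists of two binary nodes, or $|A|=|A'|=2$ and $A\cup A'$ contains a
binary node.
\item[(b)] The positive margins property holds if and only if
$|A|=|A'|=2$, the set $A\cup A'$ contains a binary node, and $A$ or $A'$
contains no node with four or more states.
\end{enumerate}
\end{thm}
\begin{proof}
In the listed cases $G[A\cup A']$ is tame and has the asserted property
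by Theorem~\ref{thm:main}. Each remaining node is adjacent to all
others. So a fiber of $G$ is a product of fibers of $G[A\cup A']$, one
for each joint state of the remaining nodes, and positivity and
interiority pass to the factors (compare~\cite[Lemma~4.8]{KRS}). In all
other cases apply Proposition~\ref{prop:mono} to a model from
Lemma~\ref{lem:noint}(i)--(iii) or Lemma~\ref{lem:nopos}(i),(ii).
\end{proof}

In~\cite[Theorem~4.10]{KRS}, the interior point property is shown to
fail for two-connected triangle-free graphs on $N$ nodes when all $d_i$
equal a prime power that is at least $N-1$. In fact a constant number of
states suffices, for every graph that is not chordal.

\begin{thm}\label{thm:large}
If all $d_i\ge4$, then $(G,d)$ has the positive margins property if and
only if $G$ is chordal. If all $d_i\ge6$, the same is true of the
interior point property.
\end{thm}
\begin{proof}
A graph that is not chordal has a hole. Apply
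Proposition~\ref{prop:mono} with Lemma~\ref{lem:nopos}(ii) or
Lemma~\ref{lem:noint}(iv).
\end{proof}

Question~4.14 of~\cite{KRS} asks whether $(G,d)$ has the interior point
property whenever $I_G$ is generated in degree at most four.

\begin{thm}\label{thm:quartic}
The answer is yes for binary triangle-free graphs and no in general. The
model in Lemma~\ref{lem:noint}(ii) is a counterexample.
\end{thm}
\begin{proof}
For a binary triangle-free graph, $I_G$ is generated in degree at most
four if and only if $G$ has no $K_4$ minor~\cite{KNP}. So
Theorem~\ref{thm:main}(a) gives the first claim.

For the second, we connect any two tables $u,v$ in a fiber of the model
in Lemma~\ref{lem:noint}(ii) by moves of degree at most four. Let $a$ be
the binary and $b$ the ternary node of degree three, and put
$\tau_\beta(u)=u_{\{a,b\}}(1,\beta)$. For each of the other three nodes
$k$, encode $u_{\{a,b,k\}}$ as an oriented bipartite multigraph on the
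states of $b$ and $k$. Each row $x$ gives an edge $x_b\to x_k$ if
$x_a=1$, and an edge $x_k\to x_b$ if $x_a=2$. The underlying multigraph
and the outdegrees at the states of $k$ are constant on the fiber. The
outdegree at a state $\beta$ of $b$ is $\tau_\beta$.

Suppose that $\tau(u)=\tau(v)$. Then the orientations differ by
reversals of directed cycles. These have length at most four, since $k$
is binary. Each reversal is achieved by rewriting the entry $k$ in at
most four rows, and Lemma~\ref{lem:glue}(a) completes the connection.

Otherwise $\tau(v)-\tau(u)$ is a nonzero vector in $\ZZ^3$ with sum
zero. After interchanging $u$ and $v$ if necessary, it has exactly one
positive coordinate $\beta'$. Let $\beta$ be a negative coordinate and
$\beta''$ the third one. In each of the three orientations of $u$, the
edges that $v$ reverses contain a directed path from $\beta$ to
$\beta'$. It has length two, or it has length four and passes through
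$\beta''$. Its edges come from rows with $(a,b)$-parts
$(1,\beta),(2,\beta')$ and, in the second case, also
$(1,\beta''),(2,\beta'')$. If some path has length four, add two
unchanged rows with the latter parts to each short path. By
Lemma~\ref{lem:glue}(a) the three reversals then glue, after swaps, to
one move of degree at most four. This move decreases
$\|\tau(v)-\tau(u)\|_1$.
\end{proof}

Conjecture~4.15 of~\cite{KRS} states that a failure of either property
for $(G,d)$ persists when $d$ is increased. By
Proposition~\ref{prop:mono} this is true whenever the global Markov
ideal of $(G,d)$ is radical. It is also true whenever $(G,d)$ is tame or
$G$ is complete multipartite, since there every failure comes from a
stable one.

For cycles, Theorem~\ref{thm:main} and Lemmas~\ref{lem:noint}
and~\ref{lem:nopos} decide the positive margins property in all cases
but the following.

\begin{question}\label{q:cycles}
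Let $N\ge5$ and $d\in\{3,4\}^N$, with no two adjacent entries equal to
$4$. Does $(C_N,d)$ have the positive margins property?
\end{question}

The gap for the interior point property of cycles is larger, and we do
not know whether the constants in Theorem~\ref{thm:large} are optimal.

\section{Cycle models with a binary node}
\label{sec:cycles}

We encode tables as orientations of a graph. Splitting directed cycles
along chords is the classical idea behind Ryser's interchange
theorem~\cite{Ryser}; see~\cite{BB,RY} for contingency tables
and~\cite{WT} for blow-ups of graphs. The additional difficulty here is
that only some of the four-cycles correspond to swaps.

Let $\Gamma$ be a multigraph whose vertices are divided into nonempty
\emph{layers} $L_1,L_2,\dots$, such that two vertices are adjacent if
and only if they lie in consecutive layers. We identify orientations
that differ by a permutation of parallel edges. A cycle is \emph{wide}
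if it meets at least three layers, and a \emph{square} is a wide
directed cycle of length four. A strong component of an orientation is
\emph{flat} if it lies in two consecutive layers and has at least two
vertices in each.

\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item[(a)] The reversal of a wide directed cycle is a composition of
reversals of squares.
\item[(b)] An orientation without flat components is connected, by
reversals of squares, to every orientation with the same outdegrees.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A chord splits a directed cycle $Z$ into two cycles. One of them is
directed, and the other becomes directed once the first is reversed.
Reversing both reverses $Z$. By induction it suffices to show that a
wide cycle $Z$ of length at least six has a chord with both parts wide.

Let $L_{j+1}$ be the highest layer that $Z$ meets. Ignoring directions,
$Z$ has consecutive vertices $b^-,x,b,y,b^+,x^+$ with $x\in L_{j-1}$,
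$b\in L_j$, and $y\in L_{j+1}$. Then $b^+\in L_j$, and the chord $xb^+$
cuts off the wide cycle $x,b,y,b^+$. If the other part is wide, we are
done. Otherwise it lies in $L_{j-1}\cup L_j$, so $b^-\in L_j$ and
$x^+\in L_{j-1}$. Then the chord $b^-y$ cuts off the wide cycle
$b^-,x,b,y$, and the other part contains $y,b^+,x^+$.

(b) Two orientations with the same outdegrees differ by reversals of
directed cycles, and these preserve the strong components. Cycles of
length two have no effect. By (a), it remains to reverse a directed
cycle $Z\subseteq L_i\cup L_{i+1}$ of length at least four. Its
component is not flat, so by symmetry we may assume that it contains a
vertex $z\in L_{i+2}$.

Take two vertices $b_1,b_2\in Z\cap L_{i+1}$ and edges $zb_1,zb_2$. We
claim that some directed path $R$ through $z$ joins two distinct
vertices of $Z$ and is otherwise disjoint from $Z$. If one of the two
edges enters $z$ and the other leaves it, they form such a path. If both
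leave $z$, take a shortest directed path from $Z$ to $z$, and continue
to a vertex $b_j$ different from its start. The case that both enter $z$
is symmetric.

Now $R$ forms a directed cycle with one arc of $Z$. After this cycle is
reversed, $R$ forms a directed cycle with the other arc. Both cycles
contain $z$ and an edge of $Z$, so both are wide. Reversing both
reverses $Z$ and restores $R$.
\end{proof}

Let $H$ be the path with nodes $0,1,\dots,m$, where $m\ge2$ and $d_0=2$,
and put $e=\{0,m\}$. Let $u$ be a table with positive margins for $H$. A
\emph{window} is a subset $\cF\ni u$ of the real fiber of $u$ of one of
the following two types:
\begin{enumerate}
\item[(A)] $m\ge3$, and $\cF$ is defined by $w_e=u_e$;
\item[(B)] $d_m=2$, and $\cF$ is defined by $s\le t_e(w)\le s+1$ for an
integer $s$.
\end{enumerate}
We call $\cF$ \emph{connected} if its integer tables are connected by
swaps of $H$ that stay in $\cF$.

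\begin{prop}\label{prop:window}
Let $\cF$ be a window.
\begin{enumerate}
\item[(a)] If $\cF$ contains a strictly positive real table, with
$s<t_e<s+1$ in type (B), then $\cF$ is connected.
\item[(b)] If $m\ge3$, some $w\in\cF$ has a strictly positive marginal
$w_e$, and no two adjacent nodes have at least four states each, then
$\cF$ is connected.
\item[(c)] In type (B), if $t_e$ is not constant on $\cF$, then some
sequence of swaps in $\cF$ starts at $u$ and changes $t_e$ exactly once.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L_i$ be the set of states of node $i$, for $1\le i\le m$. Each row
$x$ of a table contributes the edges $x_ix_{i+1}$ for $1\le i<m$. They
point \emph{up} if $x_0=1$ and \emph{down} if $x_0=2$, and we speak of
up rows and down rows. In type (B) add a layer $L_{m+1}=\{\omega\}$,
joined by one edge to each state of node $m$. Orient these edges as
$1\to\omega\to2$ if $t_e=s+1$, and as $2\to\omega\to1$ if $t_e=s$. Real
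tables in $\cF$ give fractional orientations in the same way. The
underlying multigraph $\Gamma$ is the same throughout $\cF$. By
positivity it has the form required in Lemma~\ref{lem:layers}.

The outdegrees are also constant on $\cF$. At $y\in L_1$ the outdegree
is $u_{\{0,1\}}(1,y)$, and at $y\in L_i$ with $1<i<m$ it is
$u_{\{i\}}(y)$. At $y\in L_m$ it is $u_e(2,y)$ in type (A). In type (B)
the edge to $\omega$ compensates for the variation of this number, and
$\omega$ has outdegree one.

Conversely, an orientation with these outdegrees defines tables on the
triples $\{0,i,i+1\}$. The outdegree conditions say that they agree on
their overlaps and glue to a table in $\cF$. Tables with the same
orientation form a fiber of the chordal graph in which $0$ is joined to
all other nodes. So they are connected by swaps that preserve the
$e$-marginal.

A square has the form $y\to b\to z\to b'\to y$, with $y\in L_{i-1}$,
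$b,b'\in L_i$, and $z\in L_{i+1}$. By Lemma~\ref{lem:glue}(a), some
table with the given orientation contains rows $(1,\dots,y,b,z,\dots)$
and $(2,\dots,y,b',z,\dots)$. If $z=\omega$, these rows end at $b$ and
$b'$. The swap at node $i$ reverses the square, and it changes the
$e$-marginal only if $z=\omega$. Thus $\cF$ is connected whenever the
orientation of $u$ has no flat component.

We use one more observation. If no edge leaves a vertex set $U$ in the
orientation of $u$, then the same holds for every $w\in\cF$. Indeed, the
condition says that the outdegrees in $U$ add up to the number of edges
inside $U$.

(a) The given real table orients a positive fraction of the edges
between any two adjacent vertices in each direction. By the observation,
the orientation of $u$ is strongly connected. It has at least three
layers, so it has no flat component.

(b) Suppose that $K\subseteq L_i\cup L_{i+1}$ is a flat component. Then
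$i+1\le m$, since the layer of $\omega$ has only one vertex. Order the
strong components topologically, and give each vertex the sign $-$, $0$,
or $+$ according to whether it comes before, in, or after $K$. By the
observation, the signs are nondecreasing along up rows and nonincreasing
along down rows, both in $u$ and in $w$. The component $K$ contains
edges of both directions, so $u$ has an up row and a down row that meet
$K$.

Since $m\ge3$, the set $K$ misses $L_1$ or $L_m$. Suppose that it misses
$L_m$. The up row through $K$ ends at a vertex of sign $+$. As $w_e$ is
positive, some down row of $w$ ends at the same vertex, and all its
vertices have sign $+$. In the same way, the down row through $K$ yields
an up row of $w$ whose vertices all have sign $-$. If $K$ misses $L_1$,
argue with the first vertices of the rows and with $w_{\{0,1\}}$. In
both cases $L_i$ and $L_{i+1}$ each contain two vertices outside $K$.
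Hence $d_i,d_{i+1}\ge4$, a contradiction.

(c) Take $w\in\cF$ with $t_e(w)\ne t_e(u)$. The amounts by which $w$
reverses the edges of $u$ form a nonnegative circulation through
$\omega$. So $\omega$ lies on a directed cycle, which meets $L_m$ and
$L_{m-1}$ and is therefore wide. Reverse it by squares, and stop after
the first square through $\omega$.
\end{proof}

\begin{cor}\label{cor:cycle}
Let $N\ge4$, and let some node of $C_N$ be binary. Then $(C_N,d)$ has
the interior point property. It has the positive margins property if and
only if no two adjacent nodes have at least four states each.
\end{cor}
\begin{proof}
A real fiber of the cycle with positive margins is a window of type (A).
By \eqref{eq:split}, a swap of the path that preserves the $e$-marginal
is a swap of the cycle. Apply Proposition~\ref{prop:window}(a),(b). The
converse follows from Lemma~\ref{lem:nopos}(ii) and
Proposition~\ref{prop:mono}.
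\end{proof}

\section{Series-parallel graphs}
\label{sec:sp}

In this section we prove Theorem~\ref{thm:main}. Part (c) will follow
from a description of the connected components of all fibers.

For a table $u$, let $S(u)$ be the union of the supports of the real
tables in its real fiber. These finitely many sets correspond to the
faces of the marginal cone. In particular, if a table is supported on
$S=S(u)$, then so is its whole fiber. Let $\Delta_S$ be the family of
all $W\subseteq V$ such that no swap between two rows of $S$ changes the
$W$-marginal. It contains all cliques. Let $P_S$ be the kernel of the
map to a polynomial ring given by
\[
p_x\mapsto\prod_{W\in\Delta_S}\theta^W_{x_W}\quad(x\in S),\qquad
p_x\mapsto0\quad(x\notin S).
\]
This ideal is prime.

\begin{thm}\label{thm:primes}
Let $(G,d)$ be tame, with no two non-binary nodes adjacent. Then
$u\sim v$ if and only if $u_W=v_W$ for all $W\in\Delta_{S(u)}$. Over
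every field,
\[
I_{\gl(G)}=\bigcap_S P_S ,
\]
where $S$ runs over the sets $S(u)$.
\end{thm}

This decomposition is usually redundant, unlike those found
in~\cite{KRS} for the two special families.

We first reduce the connectivity statements to graphs without clique
separators. The hypotheses on $(G,d)$ pass to induced subgraphs, and
positivity and interiority pass to marginals. Moreover, if
$W\subseteq V_1$ lies in $\Delta_{S(u_{V_1})}$, then it lies in
$\Delta_{S(u)}$. By Lemma~\ref{lem:glue} we may therefore assume that
$G$ has no clique separator and is not complete. Then $G$ is
two-connected and has at least four nodes.

Each component $Q$ of the subgraph of non-binary nodes is a path, and
its set $N(Q)$ of neighbors has at most two elements. If $N(Q)$ is a
clique, then $V=Q\cup N(Q)$. In this case $G$ is a cycle with two
adjacent non-binary nodes, and Corollary~\ref{cor:cycle} applies. So we
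assume that every $Q\cup N(Q)$ induces a path between two non-adjacent
binary nodes.

Replacing each of these paths by an edge gives a minor of $G$ on the
binary nodes. It has no $K_4$ minor, so it is a spanning subgraph of a
$2$-tree $T$, that is, of a single edge or a graph built by pasting
triangles along edges~\cite[Section~7.3]{Diestel}. We call the edges of
$T$ \emph{hinges}. The \emph{bags} are the triangles of $T$ and the sets
$Q\cup N(Q)$. A bag is \emph{short} if it has three nodes and
\emph{long} otherwise.

The incidence graph of bags and hinges is a tree, and it is a tree
decomposition of $G$. Deleting a hinge $e$ splits this tree into the
\emph{branches at $e$}, which we identify with their node sets. Two
branches at $e$ meet only in $e$, and $e$ separates them in $G$. By
Lemma~\ref{lem:glue}(a), tables with the same marginals on all bags are
connected.

Fix a table $u$. For the rest of the section we assume that \emph{$u$
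has positive margins or all bags are short}. The next lemma refines the
slow variation of $t_e$ used in~\cite{KNP,EKS}: the target $w$ may be
real, and no hinge moves away from it. On a triangle it is a form of the
two-step axiom for jump systems~\cite{BC}.

\begin{lemma}\label{lem:exchange}
Let $W$ be a branch at $e$, and let $w$ lie in the real fiber of $u_W$
for $G[W]$, with $t_e(w)\ne t_e(u)$. Then there is a sequence of swaps
of $G[W]$, starting at $u_W$, that changes $t_e$ exactly once and each
other hinge value $t_f$ at most once. Every change of a hinge value
$t_f$, including $t_e$, has the sign of $t_f(w)-t_f(u)$.
\end{lemma}
\begin{proof}
Let $e=\{a,b\}$, and let $B$ be the bag of the branch that contains $e$.
We first construct such a sequence on $B$. If $B$ is long, use
Proposition~\ref{prop:window}(c) with the window that extends from
$t_e(u)$ towards $t_e(w)$.

Let $B=\{a,b,c\}$. After relabeling the states of $b$ we may assume
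$t_e(w)>t_e(u)$. If $u_B$ contains rows $(1,2,\gamma)$ and
$(2,1,\gamma)$ for some $\gamma$, swap them at $a$. This raises $t_e$
and preserves the other pair marginals. Such rows exist if $c$ is
non-binary: then $ac$ and $bc$ are edges, and we can take any $\gamma$
with $w_B(1,1,\gamma)>u_B(1,1,\gamma)$.

Suppose that $c$ is binary and there is no such $\gamma$. Both
$u_e(1,2)$ and $u_e(2,1)$ are positive. So, after relabeling $c$, the
rows of $u_B$ with $x_a\ne x_b$ are exactly the copies of $(1,2,1)$ and
$(2,1,2)$, and both occur. The function
\[
[x_a\ne x_b]+[x_b=x_c]-[x_a=x_c]
\]
is nonnegative and vanishes on all rows of $u_B$. Summing it over $w$
and over $u$ gives
\[
\bigl(t_{bc}(w)-t_{bc}(u)\bigr)-\bigl(t_{ac}(w)-t_{ac}(u)\bigr)
\ \ge\ t_e(w)-t_e(u)\ >\ 0.
\]
If $t_{bc}(w)>t_{bc}(u)$, exchange the entries at $b$ of the two rows.
This raises $t_e$ and $t_{bc}$ and preserves $t_{ac}$. Otherwise
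$t_{ac}(w)<t_{ac}(u)$, and we exchange the entries at $a$. This raises
$t_e$, lowers $t_{ac}$, and preserves $t_{bc}$. In both cases we change
only pair marginals on which $u$ and $w$ differ. These pairs are not
edges of $G$, so the exchange is a swap.

If a second hinge $f\subset B$ was changed, apply induction to each
branch at $f$ that does not contain the bag $B$. On the other branches
attached to $B$ within $W$, do nothing. Lemma~\ref{lem:glue}(b) combines
these sequences.
\end{proof}

\begin{cor}\label{cor:hinges}
For every table $v$ in the fiber of $u$ there is $u'\sim u$ with
$t_e(u')=t_e(v)$ for all hinges $e$.
\end{cor}
\begin{proof}
If $t_e(u)\ne t_e(v)$, apply Lemma~\ref{lem:exchange} to all branches at
$e$ and glue. This decreases $\sum_f|t_f(u)-t_f(v)|$.
\end{proof}

It remains to adjust the bags one at a time. For a hinge $e$, let $F_e$
be the interval of values of $t_e$ allowed by the marginals of its two
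nodes. For a branch $W$ at $e$, let $I(W,e)\subseteq F_e$ be the range
of $t_e$ on the real fiber of $u_W$. For a bag $B\supset e$, let
$J(B,e)$ be the intersection of $F_e$ with the intervals $I(W,e)$ of all
branches at $e$ other than that of $B$. It contains the range of $t_e$
on the real fiber of $u$. An interval is \emph{nondegenerate} if it has
more than one point.

\begin{lemma}\label{lem:toggle}
Let $e\subset B$ and $s=t_e(u)$. Consider a sequence of swaps of $G[B]$
that starts at $u_B$, ends with $t_e=s$, and preserves all other hinge
values. Suppose that either $t_e$ stays constant, or $t_e$ stays in
$\{s,s+\varepsilon\}$, where $\varepsilon=\pm1$ and $J(B,e)$ contains a
point $s'$ with $\varepsilon(s'-s)>0$. Then the sequence lifts to a
sequence of swaps of $G$, at the end of which the marginals on all other
bags are those of $u$.
\end{lemma}
\begin{proof}
If $t_e$ stays constant, this is Lemma~\ref{lem:glue}(b). Otherwise
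Lemma~\ref{lem:exchange} gives, on each other branch at $e$, a sequence
that moves $t_e$ from $s$ to $s+\varepsilon$. Run it alternately
forwards and backwards, once for each change of $t_e$ on $B$, and glue.
The number of changes is even, so each branch returns to its initial
marginal.
\end{proof}

Call a short bag $B$ \emph{free} if it contains a hinge $e\notin E$ for
which $J(B,e)$ is nondegenerate.

\begin{lemma}\label{lem:free}
Let $B$ be free, and let the table $v$ have the same pair marginals on
$B$ as $u$. Then swaps can change $u_B$ into $v_B$, with no net change
on the other bags.
\end{lemma}
\begin{proof}
Let $B=\{a,b,c\}$, with $e=\{a,b\}$ as in the definition. For each state
$\gamma$ of $c$, the move
\[
m_\gamma=(1,1,\gamma)+(2,2,\gamma)-(1,2,\gamma)-(2,1,\gamma)
\]
is a swap of $G[B]$ that raises $t_e$ and preserves the other pair
marginals. We have $v_B-u_B=\sum_\gamma\lambda_\gamma m_\gamma$ with
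integers $\lambda_\gamma$ that sum to zero. If
$\lambda_\gamma>0>\lambda_{\gamma'}$, then $m_\gamma$ and $-m_{\gamma'}$
can be applied to $u_B$ in either order. Lemma~\ref{lem:toggle} lifts at
least one of the two orders. This decreases
$\sum_\gamma|\lambda_\gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes} and Theorem~\ref{thm:main}(c)]
Let $S=S(u)$. The fiber of $u$ is supported on $S$, so the marginals on
$\Delta_S$ are invariant under swaps. Conversely, let $v$ have the same
marginals on $\Delta_S$ as $u$. By Corollary~\ref{cor:hinges} we may
assume that all hinge values agree. All bags are short, and
Lemma~\ref{lem:free} handles the free ones.

If $B$ is not free, then its three pair marginals are constant on the
real fiber. A small multiple of any swap within $S$ can be applied to a
real table with support $S$. Hence such a swap preserves these pair
marginals, and $B\in\Delta_S$ by \eqref{eq:split}. So $u_B=v_B$, and
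$u\sim v$.

We turn to the ideal. The two monomials of a swap are either both
supported on $S$, with equal marginals on $\Delta_S$, or both not
supported on $S$. So $I_{\gl(G)}\subseteq P_S$ for every $S$.
Conversely, let $g\in\bigcap_SP_S$. Each $P_S$ is homogeneous for the
grading by clique marginals, so we may assume that all monomials of $g$
lie in the fiber of one table $u$. Then $g\in P_{S(u)}$ says that the
coefficients of $g$ sum to zero on each class of tables with equal
marginals on $\Delta_{S(u)}$. These classes are the connected
components, so $g\in I_{\gl(G)}$. An intersection of prime ideals is
radical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $u$ be interior and let $v$ lie in its fiber. By
Corollary~\ref{cor:hinges} we may assume that all hinge values agree.
For a hinge $e=\{a,b\}\notin E$, the function $(-1)^{x_a+x_b}$ has zero
clique marginals. So the real fiber contains a strictly positive table
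$w$ with $t_e(w)\ne t_e(u)$. Taking a convex combination with $u$, we
may assume $|t_e(w)-t_e(u)|<1$.

It follows that each short bag is a clique or is free. For a long bag
$B$ with hinge $e$, take the window of type (B) that contains $u_B$ and
$w_B$. Proposition~\ref{prop:window}(a) connects $u_B$ to $v_B$ inside
this window, and Lemma~\ref{lem:toggle} lifts the sequence. Thus all bag
marginals can be made equal.
\end{proof}

For the positive margins property we need one more lemma.

\begin{lemma}\label{lem:nondeg}
Let $u$ have positive margins, and let $e\notin E$ be a hinge. Then
$F_e$ and all intervals $I(W,e)$ are nondegenerate, and they have a
common point in the interior of $F_e$.
\end{lemma}
\begin{proof}
The interval $F_e$ is nondegenerate because the node marginals are
positive. Note that nondegenerate subintervals of $F_e$ that contain
$t_e(u)$ have a common point in the interior of $F_e$. Indeed, if
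$t_e(u)$ is an endpoint of $F_e$, then they all extend inwards from it.

We show by induction on the branch that $I(W,e)$ is nondegenerate. Let
$B$ be the bag of $W$ that contains $e=\{a,b\}$. If $B=Q\cup N(Q)$, then
the edges of this path from $a$ to $b$ have positive marginals. If $B$
is a triangle $\{a,b,c\}$, consider the path $a,c,b$. Each of its two
pairs $f$ is either an edge of $G$, with a positive marginal, or a hinge
outside $E$. In the second case the induction hypothesis lets us choose
$t_f\in J(B,f)$ in the interior of $F_f$, which again gives a positive
marginal.

The Markov chain along the path with these marginals is a strictly
positive real table on $B$. Adding small multiples of $(-1)^{x_a+x_b}$
changes $t_e$ and preserves the marginals on the pairs of the path. By
Lemma~\ref{lem:glue}(a), all these tables extend to the real fiber of
$u_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
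The two conditions are necessary by Lemma~\ref{lem:nopos}(i),(ii) and
Proposition~\ref{prop:mono}. Assume that they hold. Let $u,v$ lie in a
fiber with positive margins. By Corollary~\ref{cor:hinges} we may assume
that all hinge values agree.

Let $B$ be a long bag with hinge $e$. By two-connectivity $B$ lies on a
hole, so it has no two adjacent nodes with at least four states each. If
$u_e$ is strictly positive, apply Proposition~\ref{prop:window}(b) to
the window of type (A). Otherwise, Lemma~\ref{lem:nondeg} and gluing
give a table $w$ in the real fiber with $w_e$ strictly positive. Then
$t_e(w)\ne t_e(u)$, and we may assume $|t_e(w)-t_e(u)|<1$. Apply
Proposition~\ref{prop:window}(b) to the window of type (B) that contains
$u_B$ and $w_B$. In both cases Lemma~\ref{lem:toggle} lifts the
resulting sequence from $u_B$ to $v_B$.

It remains to show that every short bag $B$ is a clique or is free.
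Suppose that it is neither. Each non-adjacent pair $e\subset B$ is then
a hinge for which $J(B,e)$ is a single point. By Lemma~\ref{lem:nondeg},
there are at least two branches at $e$ besides that of $B$. Since $G$ is
two-connected, each of them contains an induced path of length at least
two between the nodes of $e$. Choose two such paths, in different
branches, for every non-adjacent pair in $B$. Together with $B$ they
induce a ringed triangle, a contradiction.
\end{proof}

\end{document}
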